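\documentclass{article}
\usepackage{times,booktabs,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Negotiable Outcomes:\\ A Folk Theorem for Pre-play Side Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Before a finite game is played, each player makes binding promises to pay the others, contingent on the actions taken. The promises are unilateral and are made in one simultaneous round. This is the model of Jackson and Wilkie, on which pre-vote negotiation is built. We determine its equilibrium payoffs when there are at least four players and actions can carry payoff-irrelevant messages. Up to boundary points, they are exactly the feasible payoffs that give each player at least her minmax value. In particular, any inefficient Nash equilibrium can be replaced by an efficient outcome, with any division of the gain that benefits everyone. The theorem is false for two and for three players. Messages cannot be dropped in general, but they are unnecessary when a common threat is available.
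\end{abstract}

\section{Introduction}

\citet{Coase} argued that parties who can contract freely will remove an inefficiency themselves, with the winners compensating the losers. \citet{JW} put this claim in non-cooperative form. Players first announce binding side payments and then play the modified game. \citet{GGT} brought the model to voting, and asked which outcomes negotiation can sustain and which it eliminates. The underlying question is the same in both settings: what can one round of unilateral promises achieve?

\subsection{Efficient, Compensated, but Fragile Outcomes}

Four voters decide on a project by majority. Their payoffs are as follows.
\begin{center}
\begin{tabular}{lcccc}
 & voter 1 & voter 2 & voter 3 & voter 4\\
\toprule
rejected & $0$ & $0$ & $0$ & $0$\\
accepted & $9$ & $-1$ & $-2$ & $-2$\\
\midrule
accepted, with compensation & $1$ & $1$ & $1$ & $1$
\end{tabular}
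\end{center}
The last row requires voter 1 to pay $8$. The others may threaten to reject the project if she promises less, but she has more options than paying less. She can reward those who abandon the threat. She can commit to a ballot by promising a fine on all her other ballots. She can also destroy unwelcome equilibria with promises that will never fall due. Worse, every fine by which the others commit themselves must be paid to somebody, who then has a reason to provoke it. An equilibrium has to resist all these moves, by every player at once.

\subsection{Contribution \& Scientific Context}

Our main result (Theorem~\ref{thm:main}) concerns arbitrary finite games with at least four players, in which each player may attach a costless message to her action. Take any action profile that does not minimise welfare, and any division of its welfare that leaves everyone strictly above her minmax value. We show that this outcome arises in a subgame perfect equilibrium. Apart from boundary cases, no other payoffs can arise. Moreover, a player who changes her promises is deterred by \emph{every} Nash equilibrium of the game that results.

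We also show that the number four is optimal (Proposition~\ref{prop:three}), and that without messages there may be no efficient equilibrium at all (Proposition~\ref{prop:messages}). Theorem~\ref{thm:common} dispenses with messages when one pure profile threatens all players.

\paragraph{Endogenous games}
For two players, \citet{JW} show that side payments can fail to deliver efficiency and can even destroy an efficient equilibrium. For three or more players they give sufficient conditions, based on commitment through third parties: pure Nash equilibria survive, and profiles that Pareto dominate one can be supported. To our knowledge, it was not known whether compensation can be sustained in general, nor what happens in games without a pure equilibrium.

\paragraph{Richer protocols}
Later work recovers efficiency by changing the rules. \citet{Yamada} lets players contract on the acceptance of payments, and \citet{EP} add a stage at which contracts are signed. \citet{GOC} use many rounds of capped promises, continued by unanimous consent. They implement all efficient payoffs that strictly improve on a non-degenerate Nash equilibrium. \citet{LFO} support welfare maximisers in every finite game through a mediator who makes both payments and strategies binding. We keep the original protocol, with one round and no caps, vetoes or mediator, and we go below Nash threats to minmax threats. The price is a fourth player and a supply of messages. Adding messages amounts to playing the same protocol on a game whose actions have several copies.

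\paragraph{Commitment folk theorems}
Folk theorems are known when players can submit programs or devices that read one another \citep{Tennenholtz,KKLS}, and for competing mechanisms in which agents report deviations \citep{Yamashita}. The accusations used below recall such reports. Here, however, a promise cannot refer to another promise, no money can be burned, and the deviator can bribe those who are meant to punish her.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} gives the model and a criterion for deterring deviations. Section~\ref{sec:main} proves the folk theorem. Section~\ref{sec:common} treats games without messages, and Section~\ref{sec:limits} gives the counterexamples. Section~\ref{sec:discussion} returns to voting, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries: Games with Side Payments}\label{sec:prelim}

\subsection{Basic Definitions}

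A game $\Gamma$ has players $\N=\{1,\dots,n\}$, with indices taken modulo $n$, finite action sets $A_i$, and payoffs $\pi_i:A\to\R$, where $A=\prod_iA_i$. Mixed profiles are always product distributions, and functions extend to them by expectation. \textbf{Welfare} is $W=\sum_i\pi_i$, with extreme values $W_{\min}$ and $W_{\max}$. An outcome is \textbf{efficient} if its welfare is $W_{\max}$. The \textbf{minmax value} of player $i$ is
\[
m_i=\min_{\sigma_{-i}}\max_{a_i}\pi_i(a_i,\sigma_{-i}),
\]
where the minimum is over mixed profiles of the other players.

The \textbf{endogenous game} has two phases. First, each player $i$ announces transfers $\tau_{ij}:A\to\R_+$ to the players $j\ne i$. The announcements are simultaneous and become public. Then the players play the game with payoffs
\[
\pi^\tau_i(a)=\pi_i(a)+\sum_{j\ne i}\bigl(\tau_{ji}(a)-\tau_{ij}(a)\bigr).
\]
An \textbf{equilibrium} is a subgame perfect equilibrium with deterministic announcements. Actions may be mixed. We write $\pi^{\tau_{-i}}$ for the payoffs obtained when the transfers of $i$ are replaced by zero.

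The game $\Gamma_K$ has action sets $A_i\times\{1,\dots,K\}$. The second component is a \textbf{message}. It does not affect the payoffs $\pi_i$, but transfers may depend on it. Thus $\Gamma_1=\Gamma$.

\begin{definition}
Let $\alpha$ be a mixed profile of $\Gamma$ and $u\in\R^n$. The pair $(\alpha,u)$ is \emph{supportable with $K$ messages} if the endogenous game of $\Gamma_K$ has an equilibrium with payoffs $u$, on whose path each player $i$ plays $\alpha_i$ and sends a fixed message. It is \emph{robustly} supportable if, in addition, whenever one player $i$ changes her announcement, every Nash equilibrium of the resulting subgame gives her at most $u_i$.
\end{definition}

\begin{fact}\label{fact:nec}
For every $K$, every equilibrium payoff lies in
\[
V=\Bigl\{u\in\R^n \;\Big|\; u_i\ge m_i\text{ for all }i,\ \ W_{\min}\le\textstyle\sum_iu_i\le W_{\max}\Bigr\}.
\]
\end{fact}
\begin{proof}
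Transfers preserve welfare. A player who promises nothing has payoff at least $\pi_i$ at every profile, so she gets at least $m_i$ in any Nash equilibrium of the subgame.
\end{proof}

\subsection{Deterring Deviations}

A deviator keeps what is left of welfare after the others have been paid, and she cannot lower their best-response payoffs by making promises. This accounting underlies the two-player analysis of \citet{JW} and the implementation costs of \citet{MT}.

\begin{lemma}\label{lem:deter}
Let $\tau$ be a transfer profile for a finite game, and let $\xi^0$ be a Nash equilibrium of $\pi^\tau$ with payoffs $u$. Suppose that for every player $i$ and every mixed profile $\xi$,
\begin{equation}\label{eq:deter}
\sum_{j\ne i}\max_{b}\pi_j^{\tau_{-i}}(b,\xi_{-j})\ \ge\ W(\xi)-u_i .
\end{equation}
Then $(\tau,\xi^0)$ is the path of an equilibrium. After any change of announcement by one player $i$, every Nash equilibrium gives her at most $u_i$.
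\end{lemma}
\begin{proof}
Let $\xi$ be a Nash equilibrium after $i$ has changed her announcement. The payoff function of each $j\ne i$ is at least $\pi_j^{\tau_{-i}}$, so $j$ gets at least the $j$th term of \eqref{eq:deter}. Payoffs add up to $W(\xi)$, so $i$ gets at most $u_i$. Now prescribe $\xi^0$ after $\tau$, and any Nash equilibrium after every other transfer profile.
\end{proof}

The hypotheses of the lemma are preserved when actions are duplicated along with their transfers. It therefore suffices to verify them for some finite message sets, which may differ between players. They then hold in $\Gamma_K$ for all large $K$.

\section{A Folk Theorem}\label{sec:main}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite game with $n\ge4$ players, and let $\alpha$ be a pure or mixed profile with $W(\alpha)>W_{\min}$. Let $u$ satisfy $\sum_iu_i=W(\alpha)$ and $u_i>m_i$ for all $i$. Then $(\alpha,u)$ is robustly supportable with $K$ messages for all large $K$.
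\end{theorem}

\begin{corollary}[Equilibrium payoffs]\label{cor:payoffs}
Let $n\ge4$ and suppose that $V$ contains an inefficient vector. Then $V$ is the closure of the set of vectors that are equilibrium payoffs for some $K$.
\end{corollary}
\begin{proof}
The assumption gives $W_{\max}>\max(W_{\min},\sum_im_i)$. So the vectors $u\in V$ with $\sum_iu_i>W_{\min}$ and all $u_i>m_i$ are dense in $V$. For each of them, continuity yields a mixed profile $\alpha$ with $W(\alpha)=\sum_iu_i$. Apply Theorem~\ref{thm:main} and Fact~\ref{fact:nec}.
\end{proof}

If $V$ contains no inefficient vector, all equilibria are efficient by Fact~\ref{fact:nec}.

\begin{corollary}[Coase theorem]\label{cor:coase}
Let $n\ge4$, let $\sigma$ be a Nash equilibrium of $\Gamma$, and let $x$ be an efficient profile. If $\sum_iu_i=W(x)$ and $u_i>\pi_i(\sigma)$ for all $i$, then $(x,u)$ is robustly supportable with enough messages.
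\end{corollary}
\begin{proof}
We have $\pi_i(\sigma)\ge m_i$ and $W(x)>W(\sigma)\ge W_{\min}$.
\end{proof}

The proof of the theorem has three steps. First we route payments so that a player who \emph{accuses} $i$ never depends on money from $i$. Next we show that \eqref{eq:deter} could be met if payments could depend on the mixed profile being played. Finally we have the players report this profile, in such a way that false reports only add to a deviator's costs.

For the rest of the section we subtract $u_i$ from $\pi_i$. Thus
\[
u=0,\qquad W(\alpha)=0,\qquad m_i<0\ \text{ for all }i,
\]
and we fix a pure profile $z$ with $W(z)<0$. For each $i$ we fix a mixed profile $p^i_{-i}$ attaining $m_i$.

\subsection{Accusations}

The message of player $j$ includes an \textbf{accusation} $e_j\in\{0\}\cup(\N\setminus\{j\})$, where $0$ means that she accuses nobody. Let $L_i$ be the set of profiles at which all players other than $i$ accuse $i$. These sets are pairwise disjoint. Call a vector of payoff functions $G=(G_j)_j$ \textbf{admissible} if
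\[
\sum_jG_j=W\ \text{ everywhere},\qquad G_i=\pi_i\ \text{ on }L_i\ \text{ for every }i .
\]
The admissible vectors form an affine space containing $\pi$.

\begin{lemma}\label{lem:route}
For every admissible $G$ there is a transfer profile $\tau$ with $\pi^\tau=G$ such that $\tau_{ij}=0$ wherever $j$ accuses $i$.
\end{lemma}
\begin{proof}
Fix a profile, and draw an arc from $i$ to $j\ne i$ whenever $e_j\ne i$. In a strongly connected digraph, every vector with zero sum is the net inflow of a nonnegative flow. Suppose that no arc leaves some nonempty proper subset $T$ of $\N$. Then each player outside $T$ accuses every member of $T$. So $T=\{i\}$ for some $i$, and the profile lies in $L_i$. Hence outside $\bigcup_iL_i$ the digraph is strongly connected, and $G-\pi$ can be realised along its arcs. On $L_i$, player $i$ needs no net transfer, and the digraph on $\N\setminus\{i\}$ is complete.
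\end{proof}

With these transfers, $\pi_j^{\tau_{-i}}(b,\cdot)=G_j(b,\cdot)$ whenever the action $b$ accuses $i$. Condition \eqref{eq:deter} therefore follows from
\begin{equation}\label{eq:accuse}
\sum_{j\ne i}\ \max_{b\text{ accusing }i}G_j(b,\xi_{-j})\ \ge\ W(\xi)\qquad\text{for all }i\text{ and }\xi .
\end{equation}
It remains to construct an admissible $G$ that satisfies \eqref{eq:accuse} and has the target as a Nash equilibrium with zero payoffs.

\subsection{Deterrence at a Known Profile}

Call $s_j=(a_j,e_j)$ the \textbf{core} of player $j$'s action. Let $S_j$ be the set of her cores, $S=\prod_jS_j$, and $\Sigma=\prod_j\Delta(S_j)$. In this subsection payoff functions are defined on $S$.

For $\sigma\in\Sigma$ and $j\ne i$, let $b^i_j(\sigma)\in\Delta(S_j)$ accuse $i$ and draw its action from
\[
\varphi\, p^i_j+(1-\varphi)\,z_j,\qquad \varphi=\max\{0,\,2\sigma(L_i)-1\}.
\]
This depends continuously on $\sigma$. An accuser minmaxes $i$ when the accusation is unanimous, and plays $z_j$ when unanimity has probability at most one half. For a payoff vector $H$, define the \textbf{margin} against $i$ by
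\[
D_i(H,\sigma)=\sum_{j\ne i}H_j\bigl(b^i_j(\sigma),\sigma_{-j}\bigr)-W(\sigma).
\]

\begin{lemma}\label{lem:point}
For every $\sigma\in\Sigma$ there is an admissible $H$ with $D_i(H,\sigma)>0$ for all $i$.
\end{lemma}
\begin{proof}
Suppose not. The vectors $(D_i(H,\sigma))_i$, for admissible $H$, form an affine subspace of $\R^n$ that misses the open positive orthant. By separation, there is a probability vector $w$ with
\begin{equation}\label{eq:sep}
\sum_iw_iD_i(H,\sigma)\le0\qquad\text{for all admissible }H.
\end{equation}
Put $\nu_j=\sum_{i\ne j}w_ib^i_j(\sigma)$, a measure of mass $1-w_j$ on $S_j$, and put $\mu_j=\nu_j\otimes\sigma_{-j}$. The left side of \eqref{eq:sep} equals $\sum_j\sum_s\mu_j(s)H_j(s)-W(\sigma)$. At a profile $s\notin L_j\cup L_k$, any amount can be moved between $H_j(s)$ and $H_k(s)$ without losing admissibility. Hence
\begin{equation}\label{eq:dual}
\mu_j(s)=\mu_k(s)\qquad\text{for all }s\notin L_j\cup L_k .
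\end{equation}
We show that $H=\pi$ violates \eqref{eq:sep}.

\fbox{Case 1} $w_i=1$ for some $i$. Then $\mu_i=0$. By \eqref{eq:dual}, each $\mu_j$ with $j\ne i$ is a probability measure supported on $L_i\cup L_j$. Given $l\ne i$, choose two players $j,k\notin\{i,l\}$. Looking at $\mu_j$, we see that $\sigma_l$ accuses only $i$ or $j$. Looking at $\mu_k$, we see that it accuses only $i$ or $k$. So $\sigma_l$ accuses $i$ with probability one, and $\sigma(L_i)=1$.

The measures $\mu_j$ with $j\ne i$ are now supported on $L_i$, so they coincide by \eqref{eq:dual}. Comparing marginals gives $\sigma_j=b^i_j(\sigma)$, whose action is distributed as $p^i_j$. Therefore $D_i(\pi,\sigma)=-\pi_i(\sigma)\ge-m_i>0$.

\fbox{Case 2} $w_i<1$ for all $i$. We first claim that no player $j$ is accused with probability one by two players $l,l'$. Suppose otherwise. Pick $i\ne j$ with $w_i>0$, and name the two accusers so that $i\ne l$. Take $s_l$ in the support of $b^i_l(\sigma)$ and $s_{-l}$ in the support of $\sigma_{-l}$. Then $\mu_l(s)>0$, whereas $\mu_j(s)=0$ because $\sigma_l(s_l)=0$. But $s\notin L_j$ since $l$ accuses $i$, and $s\notin L_l$ since $l'$ accuses $j$. This contradicts \eqref{eq:dual} and proves the claim.

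Now fix $j\ne k$ and two further players $l,l'$. These two have cores in their supports that do not both accuse $j$ and do not both accuse $k$. Otherwise all their supported cores would accuse one and the same player, against the claim. Extend these two cores to a profile in the support of $\sigma_{-\{j,k\}}$. Whatever $j$ and $k$ add to it, the result lies outside $L_j\cup L_k$. So \eqref{eq:dual} gives
\[
\nu_j\otimes\sigma_k=\sigma_j\otimes\nu_k .
\]
Total masses give $w_j=w_k$, so $w$ is uniform. Marginals then give $\nu_j=\frac{n-1}n\sigma_j$, that is, $\sigma_j=\frac1{n-1}\sum_{i\ne j}b^i_j(\sigma)$. Hence $\sigma(L_i)\le\frac1{n-1}<\frac12$ for every $i$, and under $\sigma$ the action profile is $z$. Since $\mu_j=\frac{n-1}n\sigma$ for all $j$,
\[
\sum_iw_iD_i(\pi,\sigma)=\tfrac{n-1}nW(z)-W(z)=-\tfrac1nW(z)>0 .\qedhere
\]
\end{proof}

Near the target we need a particular choice of $H$. Let $\sigma^0\in\Sigma$ be the profile in which each $j$ plays $\alpha_j$ and accuses nobody. Put $\omega_j(a_j)=W(a_j,\alpha_{-j})$, which has mean zero under $\alpha_j$. Let $H^0=\pi$ on $\bigcup_iL_i$, and elsewhere let
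\[
H^0_j(s)=\tfrac1n\bigl(W(a)-\omega_j(a_j)+\omega_{j+1}(a_{j+1})\bigr).
\]
This balancing is in the manner of \citet{AGV}. The vector $H^0$ is admissible, and
\begin{equation}\label{eq:indiff}
H^0_j(s_j,\sigma^0_{-j})=0\qquad\text{for all }j\text{ and }s_j .
\end{equation}
Let $q(\sigma)$ be the probability that nobody accuses anyone, and let
\[
d(\sigma)=\max_{l\in\N}\max_{c\in S_l}\bigl(\sigma_l(c)-\sigma^0_l(c)\bigr).
\]
Then $\|\sigma_l-\sigma_l^0\|_1\le2|S_l|\,d(\sigma)$ for every $l$. The multilinear functions $H^0_j(s_j,\sigma_{-j})$ and $W(\sigma)$ vanish at $\sigma^0$. So there is $C_0>0$ with $D_i(H^0,\sigma)\ge-C_0d(\sigma)$ for all $i$ and $\sigma$. Define
\[
\kappa(\sigma)=4C_0\,q(\sigma)\,d(\sigma).
\]
Below, $\|\cdot\|$ is the Euclidean norm and $|H|=\max_{j,s}|H_j(s)|$.

\begin{lemma}\label{lem:glue}
There are $\delta>0$ and a continuous family $(H^\sigma)_{\sigma\in\Sigma}$ of admissible vectors, with $H^{\sigma^0}=H^0$, such that for every $i$,
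\[
n\,|H^{\hat\sigma}-H^\sigma|\ \le\ D_i(H^\sigma,\sigma)+\kappa(\sigma)\qquad\text{whenever }\max_l\|\hat\sigma_l-\sigma_l\|\le9\delta .
\]
\end{lemma}
\begin{proof}
The vector supplied by Lemma~\ref{lem:point} at one point has positive margins on a neighbourhood of that point. Margins are affine in $H$ and $\Sigma$ is compact. A partition of unity therefore gives a continuous admissible family $\tilde H^\sigma$ with $D_i(\tilde H^\sigma,\sigma)>0$ for all $i$ and $\sigma$. Put
\[
H^\sigma=\theta H^0+(1-\theta)\tilde H^\sigma,\qquad\theta=\min\{1,\max\{0,4q(\sigma)-2\}\}.
\]
If $\theta>0$ then $q(\sigma)>1/2$, so $D_i(H^0,\sigma)+\kappa(\sigma)\ge C_0d(\sigma)$. Hence the right side of the required inequality is nonnegative, and it is positive for $\sigma\ne\sigma^0$. It is also continuous in $\sigma$.

Take $\delta$ small. If $q(\sigma)\ge7/8$, then $q(\hat\sigma)\ge3/4$, so $H^{\hat\sigma}=H^\sigma=H^0$ and the left side is zero. On the compact set where $q(\sigma)\le7/8$, the right side has a positive minimum, and uniform continuity gives the inequality.
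\end{proof}

\subsection{Wagers and Reports}

Two more components complete a player's message. The first provides the term $\kappa$. The second provides an estimate $\hat\sigma$ of $\sigma$.

\subsubsection{Wagers}

Each player $j$ names a \textbf{wager} $(l,c)$, with $l\ne j$ and $c\in S_l$. The wager is live if $j$ accuses someone and no player outside $\{j,l\}$ accuses anyone. In that case $j$ receives
\[
4C_0\bigl(\one[s_l=c]-\sigma^0_l(c)\bigr),
\]
and the players outside $\{j,l\}$ share the opposite amount equally. Let $X_j$ be the total that $j$ receives from all live wagers. Then $\sum_jX_j=0$. Also $X=0$ on every $L_i$, because at least three players accuse there.

An accuser is never a counterparty to a live wager. So suppose that $j$ accuses someone, while the cores of the others are distributed as $\sigma_{-j}$. Her best wager gives $X_j$ an expectation of at least
\[
4C_0\,q(\sigma)\max_{l\ne j}\max_{c\in S_l}\bigl(\sigma_l(c)-\sigma^0_l(c)\bigr)\ \ge\ 0 .
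\]
For every $l$ there is a player $j\notin\{i,l\}$. Hence the sum of these bounds over $j\ne i$ is at least $\kappa(\sigma)$.

\subsubsection{Reports}

For each player $l$, fix a finite set $R_l\subset\Delta(S_l)$ that contains $\sigma^0_l$ and comes within $\delta/2$ of every point of $\Delta(S_l)$. Each member $j$ of the \textbf{panel} $Q_l=\{l+1,l+2,l+3\}$ submits a \textbf{report} $r_j\in R_l$ on $l$.

The estimate $\hat\sigma_l$ is one of the two closest reports, selected by a fixed rule. If two reports coincide, $\hat\sigma_l$ equals them. If two reports lie within $3\delta$ of a point, then $\hat\sigma_l$ lies within $9\delta$ of it. Indeed, the closest pair is then at distance at most $6\delta$ and contains one of those two reports.

A member of $Q_l$ is \textbf{silenced} if both other members accuse her. At most one member is silenced. We define payments $Z^l$ by two rules.
\begin{itemize}
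\item \emph{Comparisons.} Any two members $j,k$ who are not silenced are compared. Player $j$ receives from $k$ the possibly negative amount
\[
\tfrac4{\delta^2}\bigl(\|r_k-\one_{s_l}\|^2-\|r_j-\one_{s_l}\|^2\bigr),
\]
where $\one_{s_l}$ is the point mass at $s_l$.
\item \emph{Forfeit.} Suppose that a silenced member accuses another member, and that her own report is more than $2\delta$ away from that of the third member. Then the member she accuses pays $1$ to $l$.
\end{itemize}
Comparisons are differences of quadratic scores \citep{Brier}, as in \citet{KG}. We have $\sum_jZ^l_j=0$, and $Z^l_i=0$ on $L_i$. For the latter, note that on $L_i$ player $i$ is silenced if she belongs to $Q_l$, and that nobody is silenced if $i=l$.

Given $\sigma_l\in\Delta(S_l)$, let $\rho_l$ be a nearest point of $R_l$. Call a report \emph{inaccurate} if it is more than $\delta$ away from $\sigma_l$, and \emph{far} if it is more than $3\delta$ away. Suppose that $s_l$ is drawn from $\sigma_l$ and that $j$ reports $\rho_l$. Her expected gain from a comparison with $k$ is then
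\[
\tfrac4{\delta^2}\bigl(\|r_k-\sigma_l\|^2-\|\rho_l-\sigma_l\|^2\bigr).
\]
This is nonnegative, and it is at least $3$ if $r_k$ is inaccurate.

\begin{lemma}\label{lem:panel}
Fix players $i$ and $l$, possibly equal, a distribution $\sigma_l$, and the accusations and reports of the members of $Q_l$. For $j\ne i$, let $y_j$ be the expectation of $Z^l_j$ when $j$ alone switches to accusing $i$ and, if she is in $Q_l$, to reporting $\rho_l$. Then $\sum_{j\ne i}y_j\ge0$. If at least two of the original reports are far, then $\sum_{j\ne i}y_j\ge1$.
\end{lemma}
\begin{proof}
Players outside $Q_l\cup\{l\}$ get zero. If $l\ne i$, then $y_l$ is $1$ when a forfeit is due at the original profile, and $0$ otherwise.

\fbox{Case 1} $i\notin Q_l$. After a member $j$ switches, no other member is silenced, so $j$ pays no forfeit. Whether she is silenced herself is unchanged. So at least two members are, after their own switch, compared with both others. All terms are nonnegative, and any inaccurate report gives one of these two members at least $3$.

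\fbox{Case 2} $Q_l=\{i,j,k\}$. By symmetry between $j$ and $k$, assume $e_i\ne k$. Then $k$ is not silenced, before or after either switch.

After her switch, $k$ pays no forfeit and is compared with $j$. She is also compared with $i$, unless $e_j=i$. So $y_k\ge0$, and
\begin{equation}\label{eq:yk}
y_k\ge3\quad\text{if $r_j$ is inaccurate, or if $r_i$ is inaccurate and $e_j\ne i$.}
\end{equation}
After her switch, $j$ is compared with $k$ unless $e_i=e_k=j$. She pays a forfeit exactly when
\begin{equation}\label{eq:forfeit}
e_k=i,\qquad e_i=j,\qquad\|r_i-r_k\|>2\delta .
\end{equation}

\fbox{Case 2a} We do not have $e_i=e_k=j$. If $r_j$ or $r_k$ is inaccurate, the sum is at least $3-1$. Otherwise at most one report is far, and we need only show that the sum is nonnegative. This is clear unless \eqref{eq:forfeit} holds, in which case $r_i$ is inaccurate. If $e_j\ne i$, then \eqref{eq:yk} covers the forfeit. If $e_j=i$, the same forfeit is due at the original profile, and $y_l=1$ covers it.

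\fbox{Case 2b} $e_i=e_k=j$. Now \eqref{eq:forfeit} fails, so all terms are nonnegative. Suppose that two reports are far. If $r_j$ is inaccurate, apply \eqref{eq:yk}. Otherwise both $r_i$ and $r_k$ are far. If $e_j\ne i$, apply \eqref{eq:yk} again. If $e_j=i$, then at the original profile $j$ is silenced, she accuses $i$, and $\|r_j-r_k\|>2\delta$. So $y_l=1$.
\end{proof}

\subsection{Proof of the Folk Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A message consists of an accusation, a wager and a report for each panel on which the player sits. There are finitely many messages. Let $B=\max_\sigma|H^\sigma|$, let $\hat\sigma=(\hat\sigma_l)_l$ be the estimate computed from the reports, and define
\[
G=H^{\hat\sigma}(s)+X+2nB\sum_lZ^l .
\]
This vector is admissible. Realise it by the transfers of Lemma~\ref{lem:route}. We verify the hypotheses of Lemma~\ref{lem:deter}.

\fbox{Claim A} \emph{The following profile is a Nash equilibrium of $G$ with zero payoffs: each $j$ plays $\alpha_j$, accuses nobody, names a fixed wager, and reports $\sigma^0_l$ on every $l$ with $j\in Q_l$.}

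Let one player $j$ take any action. On each panel at least two reports equal $\sigma^0_l$, so $\hat\sigma=\sigma^0$. By \eqref{eq:indiff}, the first term of $G_j$ has expectation zero. Only her own wager can be live, and its expectation is zero. Nobody is silenced, so there are no forfeits. Each of her comparisons has expectation $-\frac4{\delta^2}\|r_j-\sigma^0_l\|^2\le0$, with equality at the prescribed report.

\fbox{Claim B} \emph{Condition \eqref{eq:accuse} holds.}

Fix $i$ and a mixed profile $\xi$, and let $\sigma\in\Sigma$ be the distribution of its cores. Let each $j\ne i$ respond to $\xi_{-j}$ as follows. She draws her core from $b^i_j(\sigma)$, names her best wager, and reports $\rho_l$ on every $l$ with $j\in Q_l$. All the actions involved accuse $i$. We bound the sum over $j\ne i$ of the resulting payoffs, one term of $G$ at a time.

Draw a profile from $\xi$. Let $E$ be the event that some panel has at least two far reports, and let $\eta$ be its probability. Write $\gamma=D_i(H^\sigma,\sigma)+\kappa(\sigma)\ge0$.

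Outside $E$, every panel still has two reports within $3\delta$ of $\sigma_l$ after $j$ switches. By Lemma~\ref{lem:glue}, the estimate that results satisfies $|H^{\hat\sigma}-H^\sigma|\le\gamma/n$. On $E$ we have $|H^{\hat\sigma}-H^\sigma|\le2B$. So the first terms add up to at least
\[
\sum_{j\ne i}H^\sigma_j\bigl(b^i_j(\sigma),\sigma_{-j}\bigr)-\gamma-2nB\eta\ =\ W(\sigma)-\kappa(\sigma)-2nB\eta .
\]
The wagers add up to at least $\kappa(\sigma)$.

Under $\xi$, the core of $l$ is independent of the actions of her panel. We may therefore apply Lemma~\ref{lem:panel} to each realisation of those actions. Averaging and summing over $l$, we find that the last terms add up to at least $2nB\eta$.

The total is at least $W(\sigma)=W(\xi)$, which proves Claim B and the theorem.
\end{proof}

\section{Negotiating without Messages}\label{sec:common}

When one pure profile threatens everybody, the actions themselves can serve as accusations. The fines below extend the third-party commitments of \citet{JW}. The additional ingredient is a cycle of payments that sustains compensation.

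\begin{theorem}\label{thm:common}
Let $n\ge4$, and let $x$ and $p$ be pure profiles with $x_j\ne p_j$ for all $j$. Suppose that $\sum_iu_i=W(x)$ and that $u_i\ge\max_{a_i}\pi_i(a_i,p_{-i})$ for all $i$. Then $(x,u)$ is robustly supportable without messages.
\end{theorem}
\begin{proof}
Normalise $u=0$, and let $R>0$ bound all $|\pi_j|$. Call $j$ a \emph{mover} at $a$ if $a_j\ne x_j$. For a large constant $M$, define transfers as follows.
\begin{itemize}
\item At $x$, each $j$ pays $j+1$ a nonnegative amount, chosen so that all payoffs become zero. This is possible because $W(x)=0$.
\item If $j$ is the only mover, one payment between $j$ and $j+1$, in the appropriate direction, brings the payoff of $j$ to zero.
\item If there are at least two movers, every $k$ with $a_k\ne p_k$ pays $M$ to every $j$ with $a_j=p_j$.
\end{itemize}
Then $x$ is a Nash equilibrium with zero payoffs. To verify \eqref{eq:deter}, fix $i$, put $h=i-1$, and write $G=\pi^{\tau_{-i}}$. We have $G_j(p_j,x_{-j})=0$ for $j\notin\{i,h\}$, and $G_h(p_h,x_{-h})\ge-R$. For $j\ne i$ and $a_{-j}\ne x_{-j}$,
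\begin{equation}\label{eq:fines}
G_j(p_j,a_{-j})=\pi_j(p_j,a_{-j})+M\cdot\bigl|\{k\notin\{i,j\}\mid a_k\ne p_k\}\bigr| .
\end{equation}
Given a mixed profile $\sigma$, let $\varepsilon=\sum_j(1-\sigma_j(x_j))$, and let $P$ be the probability that there is exactly one mover. Independence gives $P\ge\sigma(x)\varepsilon\ge(1-\varepsilon)\varepsilon$.

\fbox{Case 1} $\varepsilon\ge R/(M-2nR)$. Let all $j\ne i$ respond with $p_j$, and put
\[
\Lambda(a)=\sum_{j\ne i}G_j(p_j,a_{-j})-W(a).
\]
If $a_{-i}=p_{-i}$, then $\Lambda(a)=-\pi_i(a)\ge0$. Also $\Lambda(x)\ge-R$. At any other profile, some $k\ne i$ has $a_k\ne p_k$. Since $a\ne x$ and at least two players lie outside $\{i,k\}$, one such player $j$ has $a_{-j}\ne x_{-j}$. By \eqref{eq:fines}, $\Lambda(a)\ge M-2nR$. This covers in particular the profiles with one mover. Hence
\[
\Lambda(\sigma)\ge(M-2nR)P-R\sigma(x)\ge0 .
\]

\fbox{Case 2} $\varepsilon<R/(M-2nR)$. Let $h$ respond with $x_h$, and each $j\notin\{i,h\}$ with $p_j$. Implied constants below depend only on $n$ and $R$, so that $M\varepsilon=O(1)$. Player $i$ does not pay $h$ at $x$, so $G_h(x)=0$ and
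\[
G_h(x_h,\sigma_{-h})\ge-2R\varepsilon-(R+nM)\varepsilon^2=-O(\varepsilon).
\]
If exactly one player other than $j$ moves, the set in \eqref{eq:fines} is nonempty. There are at least two players $j\notin\{i,h\}$, so their payoffs add up to at least $MP-O(\varepsilon)$. Finally $W(\sigma)=O(\varepsilon)$. The left side of \eqref{eq:deter} therefore exceeds the right side by at least $M(1-\varepsilon)\varepsilon-O(\varepsilon)$, which is nonnegative for large $M$.
\end{proof}

The profile $p$ can be any pure Nash equilibrium with payoffs at most $u$. In many games, such as voluntary contribution to a public good, a single $p$ minmaxes all players. For profiles $x$ that differ from it in every coordinate, the result is then exact: $(x,u)$ is supportable if and only if $\sum_iu_i=W(x)$ and $u_i\ge m_i$ for all $i$.

\section{Necessity of the Assumptions}\label{sec:limits}

\subsection{Four Players Are Needed}

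\begin{proposition}\label{prop:three}
For $n=2$ and for $n=3$, there are a game, an efficient profile $x$, and a division $u$ of $W(x)$ that strictly improves on a pure Nash equilibrium for every player, such that $(x,u)$ is not supportable with any number of messages.
\end{proposition}
\begin{proof}
We use the fact that a player can make one of her actions strictly dominant, message included. She does so by promising a large payment whenever she takes any other action.

For $n=2$ the argument is that of \citet{JW}. Let player 1 choose between the payoffs $(0,0)$ and $(-1,3)$, while player 2 has a single action. Without transfers from player 2, player 1 gets at most $0$ at every profile. Player 2 can commit to a message and raise the payoff of player 1 to $\varepsilon>0$ whenever she chooses the second option. This secures $2-\varepsilon$ for player 2, so $u=(1,1)$ is not supportable.

For $n=3$, let each player have actions $0$ and $1$. If $a_3=1$, all payoffs are zero. If $a_3=0$, the payoffs are as follows.
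\begin{center}
\begin{tabular}{lcc}
 & $a_2=0$ & $a_2=1$\\
\toprule
$a_1=0$ & $(0,0,6)$ & $(0,0,5)$\\
$a_1=1$ & $(0,0,5)$ & $(-1,-1,0)$
\end{tabular}
\end{center}
The profile $(1,1,1)$ is a Nash equilibrium with zero payoffs, and $x=(0,0,0)$ is the unique efficient profile. We show that $u_1+u_2\le2$ whenever $(x,u)$ is supportable. This excludes $u=(2,2,2)$.

Let $\bar x$ be the profile on the equilibrium path, messages included. Delete the transfers of player 3 and fix her action at $\bar x_3$. This leaves a bimatrix game $(B_1,B_2)$ between players 1 and 2, with $B_1+B_2\le0$. Their mixed maxmin values thus satisfy $\val B_1+\val B_2\le0$. Since $\bar x$ is a Nash equilibrium of the subgame on the path, $B_2(\bar x_1,\cdot)\le u_2$. By symmetry it suffices to prove that $\val B_1\ge u_1-1$.

Fix $\varepsilon>0$. Obtain $B_1'$ from $B_1$ by adding a constant $c>0$ to row $\bar x_1$, chosen so that $\val B_1'=\val B_1+\varepsilon$. Every maxmin strategy of $B'_1$ gives that row probability at least $\varepsilon/c$. To see this, play it against a strategy of player 2 that holds $B_1$ to its value. Choose $T$ with $T\ge B_1'$ and $u_2+T-B_1'\ge B_2$ everywhere. For $\lambda\in(0,1)$ define
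\[
B_2'(a,b)=u_2+\lambda_a\bigl(T-B'_1(a,b)\bigr),
\]
where $\lambda_{\bar x_1}=\lambda$ and $\lambda_a=1$ for the other rows. Then $B_1'\ge B_1$ and $B_2'\ge B_2$. So player 3 can commit to $\bar x_3$ and create the game $(B'_1,B'_2)$.

Let $(\sigma_1,\sigma_2)$ be any Nash equilibrium of this game, and let $\tilde\sigma_1(a)$ be proportional to $\lambda_a\sigma_1(a)$. Then $(\tilde\sigma_1,\sigma_2)$ is an equilibrium of the zero-sum game $B'_1$. So player 1 gets $\val B_1+\varepsilon$. Moreover $\tilde\sigma_1(\bar x_1)\ge\varepsilon/c$, which gives $1-\sigma_1(\bar x_1)\le\lambda c/\varepsilon$. As $\lambda\to0$, uniformly over equilibria, player 2 gets $u_2+o(1)$ and welfare is at least $5-o(1)$. The deviation is unprofitable, so
\[
u_3\ge5-\val B_1-\varepsilon-u_2 .
\]
Letting $\varepsilon\to0$ and using $u_1+u_2+u_3=6$ gives $\val B_1\ge u_1-1$.
\end{proof}

The three-player example satisfies every hypothesis of Theorems~\ref{thm:main} and~\ref{thm:common} except $n\ge4$.

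\subsection{Messages Are Needed}

\begin{proposition}\label{prop:messages}
For every $n\ge4$ there is a game, with two actions per player and only inefficient Nash equilibria, whose endogenous game without messages has no efficient equilibrium.
\end{proposition}
\begin{proof}
Players 1 and 2 choose heads or tails. Player 1 wins one unit from player 2 if their choices match, and loses one unit to her otherwise. Player 1 also earns $1/4$ if both choose heads. Each player $j\ge3$ chooses $0$ or $1$. Choosing $1$ costs her $2$ and gives player 2 one unit.

The unique efficient profile $x$ consists of two heads and zeros. It has $W(x)=1/4$ and is not a Nash equilibrium. All minmax values are nonnegative. So an efficient equilibrium has $0\le u_2\le1/4$, and player 2 receives transfers of at least $1$ at $x$.

Let her promise nothing. Her payoff is then at least her matching-pennies payoff, plus $1$ if both choose heads. The extra unit comes from the transfers at $x$, or else from a player who chooses $1$. Playing heads with probability $2/3$ now guarantees her $1/3>u_2$, a contradiction.
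\end{proof}

\section{Discussion \& Related Work}\label{sec:discussion}

\subsection{Pre-vote Negotiations}

In the aggregation games of \citet{GGT}, voters cast ballots on binary issues. Each voter has a payoff function and a propositional goal, and the goal takes lexicographic priority. We consider trivial goals, and payoffs $\pi_i(o)$ that depend only on the collective decision $o$. A goal of finite worth, however large, can be absorbed into $\pi_i$. Messages are available within that framework as \emph{spare issues}, that is, issues that affect nobody's payoff.

\begin{corollary}\label{cor:voting}
Let $n\ge4$ voters decide by issue-wise majority. Let $o$ be a collective decision and $\sum_iu_i=\sum_i\pi_i(o)$. In each of the following cases, some equilibrium has all voters voting for $o$ and receiving $u$.
\begin{enumerate}
\item The decision $o$ does not minimise welfare, $u_i>\min_{o'}\pi_i(o')$ for all $i$, and there are enough spare issues.
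\item There is a decision $o'\ne o$ with $u_i\ge\pi_i(o')$ for all $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Any $n-1$ identical ballots determine the decision, so $m_i=\min_{o'}\pi_i(o')$. Apply Theorem~\ref{thm:main} in the first case. In the second, apply Theorem~\ref{thm:common} to the unanimous profiles for $o$ and $o'$.
\end{proof}

The second case sustains the compensation in our opening example. The corollary also holds for the solution concept of \citet{GGT}, which uses pure equilibria of subgames where they exist and security levels elsewhere. The reason is that our support is robust, and a player's security level never exceeds her payoff in a mixed equilibrium.

\citet{GGT} show that negotiation eliminates equilibria that violate the consistent goals of a winning coalition. The first case of the corollary shows how much that conclusion owes to lexicographic priority. When all stakes are finite, negotiation excludes little beyond payoffs that are worse for some voter than her worst decision.

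\subsection{Other Models of Transfers}

\citet{Kavner} studies payments contingent on the winning alternative, and obtains efficient outcomes that resist coalitional deviations under consensus rules. Our equilibria resist only individual deviations, and our payments depend on individual ballots. \citet{Geffner} studies payment commitments in sender--receiver games, where simultaneous commitments need not admit an efficient equilibrium. That setting has two players, and so lies below the threshold found here.

\section{Conclusions}\label{sec:conclusions}

With four or more players and enough messages, one round of unilateral promises supports, up to the boundary, every feasible and individually rational payoff. Coase's claim therefore holds as a statement about existence: the parties can always remove an inefficiency and compensate the losers. It fails as a prediction, since inefficient outcomes are supported in the same way.

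Some questions remain open. Theorem~\ref{thm:main} leaves aside the boundary cases $u_i=m_i$ and $W(\alpha)=W_{\min}$. Its proof uses compactness, and gives no explicit bound on the number of messages or on the payments promised off the equilibrium path. Our counterexamples concern deterministic announcements, and Proposition~\ref{prop:three} concerns fixed messages on the path. Finally, we do not know whether three players with messages can always reach \emph{some} efficient equilibrium.

\end{document}
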